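\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathbb{T}}
\begin{document}

\title{Invariant subspaces of the direct sum of forward and backward shifts as kernels and ranges of single Toeplitz--Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
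Let $S_E$ and $S_F$ be unilateral shifts of arbitrary countable multiplicities. Gu and Luo described each invariant subspace of $S_E\oplus S_F^*$ by two objects, a mixed Toeplitz--Hankel operator and an inner function. We show that the inner function is never needed. Every invariant subspace is the kernel of one such operator, and the closure of the range of another, with partial isometry-valued symbols. We find exactly which ranks these symbols can have. We also determine when the closure can be omitted, which of these operators are partial isometries, and, for finite multiplicities, when two symbols give the same subspace. These results answer questions of Gu and Luo.
\end{abstract}

\section{Introduction}

All Hilbert spaces below are complex and separable, and the zero space is allowed. We write $L^2_E$ and $H^2_E$ for the $E$-valued Lebesgue and Hardy spaces of the unit circle $\TT$. The bounded measurable and the bounded analytic functions with values in $B(D,E)$ form the spaces $L^\infty_{B(D,E)}$ and $H^\infty_{B(D,E)}$; subscripts are often dropped. Identities between functions are understood almost everywhere. Multiplication by $\varphi$ is written $M_\varphi$, and $\widetilde\varphi(z)=\varphi(\overline z)^*$. A function $\varphi\in H^\infty_{B(D,E)}$ is \emph{left inner} if $\varphi^*\varphi=I_D$, and \emph{outer} if $\varphi H^2_D$ is dense in $H^2_E$. The range of an operator $T$ is $R(T)$.

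With $P$ the Riesz projection, $Q=I-P$ and $Jf(z)=\overline zf(\overline z)$, Toeplitz and Hankel operators act on $H^2_D$ by
\[
T_\varphi h=P[\varphi h],\qquad H_\varphi h=PJ[\varphi h].
\]
We use freely that $J=J^*=J^{-1}$, $JPJ=Q$ and $JM_\varphi J=M_{\varphi(\overline z)}$.

Let $S_E$ be multiplication by $z$ on $H^2_E$. Our subject is the lattice of closed invariant subspaces of
\[
X=S_E\oplus S_F^*\quad\text{on}\quad \HH=H^2_E\oplus H^2_F .
\]
For $\dim E=\dim F=1$, C\^amara and Ross \cite{CR} asked for a description of this lattice, and Timotin \cite{Ti} obtained one from the Sz.-Nagy--Foias model. Gu and Luo \cite{GL} treated all $E$ and $F$ by means of the following operators. Let $\Gamma^\infty_D$ and $\Lambda^\infty_D$ be the respective sets of symbols
\[
\Phi=\begin{bmatrix}a\\ c\end{bmatrix},\ \ \Psi=\begin{bmatrix}c'\\ a'\end{bmatrix}:D\to E\oplus F,\qquad a,a'\in H^\infty,\quad c,c'\in L^\infty,
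\]
and put
\[
V_\Phi=\begin{bmatrix}T_a\\ H_c\end{bmatrix}:H^2_D\to\HH,\qquad
W_\Psi=\begin{bmatrix}H_{c'}^*&T_{a'}^*\end{bmatrix}:\HH\to H^2_D .
\]
For $D=E\oplus F$ these are the $2\times2$ operator matrices of \cite{GL}. As there, we call a symbol \emph{partial isometry-valued} if $\Phi^*\Phi$ is a constant projection; we include the zero symbol. An isometry-valued symbol with $\dim D\le\dim(E\oplus F)$ becomes such a symbol on $E\oplus F$ when zero columns are added.

The main results of \cite[Theorems 1.1 and 1.2]{GL} say that the invariant subspaces of $X$ are the subspaces
\begin{equation}\label{GLform}
\ker(W_\Psi)\cap(\Theta_1H^2_{E_1}\oplus H^2_F),\qquad\text{or equally}\qquad
\overline{R(V_\Phi)+(\{0\}\oplus K_{\Theta_2})}.
\end{equation}
Here $\Psi\in\Lambda^\infty_{E\oplus F}$ and $\Phi\in\Gamma^\infty_{E\oplus F}$ are partial isometry-valued, and $K_{\Theta_2}=H^2_F\ominus\Theta_2H^2_{F_1}$. Each $\Theta_i$ is zero or left inner and \emph{right extremal}, which means that it has no nonconstant unitary-valued inner right factor with left inner quotient. In this form the result was recently applied to the cubic matrix Szeg\H{o} equation \cite{GLM}.

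Gu and Luo asked whether the inner functions can be left out \cite[Questions 2.7 and 5.4]{GL}. They showed that a kernel suffices for their subspaces of type I and whenever $\dim E=1$. They also showed that the closure of a range suffices when $\dim E<\infty$ and $\dim F=1$. When $F=\{0\}$ the problem is to write $\Theta H^2$ as the kernel of a Hankel operator; for this see \cite{CHL} and \cite[Section 3]{GHKLP}. Our main theorem settles the general case and keeps the normalization of the symbols.

\begin{theorem}\label{main}
Let $E$ and $F$ be arbitrary. For a closed subspace $N$ of $\HH$ the following are equivalent.

(i) $N$ is invariant for $S_E\oplus S_F^*$.

(ii) $N=\ker(W_\Psi)$ for a partial isometry-valued $\Psi\in\Lambda^\infty_{E\oplus F}$.

(iii) $N=\overline{R(V_\Phi)}$ for a partial isometry-valued $\Phi\in\Gamma^\infty_{E\oplus F}$.
\end{theorem}

In fact we find all possible ranks of the symbols. For an invariant subspace $N$, let $\mu(N)$ be the least number of vectors that generate $N$ as an invariant subspace. Let $\rho(N)$ be the multiplicity of the restriction of $S_E$ to $\overline{P_EN}$, where $P_E$ projects $\HH$ onto $H^2_E$. The subspace
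\[
N^\sharp=\{g\oplus f: f\oplus g\in N^\perp\}\subset H^2_F\oplus H^2_E
\]
is invariant for $S_F\oplus S_E^*$, so $\mu(N^\sharp)$ and $\rho(N^\sharp)$ are defined too.

\begin{theorem}\label{ranks}
Let $N$ be invariant for $X$, and let $d=\dim D\in\{0,1,\dots,\infty\}$.

(i) There is an isometry-valued $\Phi\in\Gamma^\infty_D$ with $N=\overline{R(V_\Phi)}$ if and only if
$\mu(N)\le d\le\rho(N)+\dim F$.

(ii) There is an isometry-valued $\Psi\in\Lambda^\infty_D$ with $N=\ker(W_\Psi)$ if and only if
$\mu(N^\sharp)\le d\le\rho(N^\sharp)+\dim E$.

\noindent Neither interval is ever empty.
\end{theorem}

When $E$ and $F$ are finite dimensional, $X|N$ has finite defect indices. The multiplicity of such contractions was studied by Vasyunin \cite{Va}; see also \cite{VK}. That work bears on the value of $\mu(N)$, but we do not use it.

Our proofs rest on a canonical symbol attached to $N$.

\begin{definition}
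A pair $A\in H^\infty_{B(G,E)}$, $B\in H^\infty_{B(F,G)}$ is \emph{admissible} if
\[
AB=0,\qquad A^*A+BB^*=I_G .
\]
It is \emph{equivalent} to $(AW,W^*B)$ for each constant unitary $W:G'\to G$. We attach to it
\[
U=\begin{bmatrix}A\\ B^*\end{bmatrix}\in\Gamma^\infty_G,\qquad \Pi=I_F-B^*B .
\]
\end{definition}

The invariant subspaces $N=N(A,B)$ of $X$ correspond bijectively to the equivalence classes of admissible pairs (Lemma \ref{pairs}). This is a closed form of the correspondence in \cite[Section 3]{GL}. It is also an instance of the Sz.-Nagy--Foias correspondence \cite[Chapter VII]{NFBK} used by Timotin, since admissible pairs are the regular factorizations of the zero function.

Part (i) of the next theorem removes the closure from (\ref{GLform}), as asked in the introduction of \cite{GL}. Part (ii) replaces the whole model space by one column.

\begin{theorem}\label{column}
Let $N=N(A,B)$.

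(i) $N=R(V_U)+(\{0\}\oplus K_\Theta)$, with $\Theta$ zero or left inner and right extremal.

(ii) There is $v\in L^\infty_F$ such that
\[
N=\overline{R(V_\Phi)},\qquad \Phi=\begin{bmatrix}A&0\\ B^*&v\end{bmatrix}.
\]
If $\dim F<\infty$, then either $\Pi=0$ and $N=R(V_U)$, or $v$ can be chosen so that $\Phi$ is isometry-valued.
\end{theorem}

The closure in Theorem \ref{main} cannot always be omitted, and the obstruction is exactly $\Pi$.

\begin{theorem}\label{exact}
For $N=N(A,B)$ the following are equivalent.

(i) $N=R(V_\Phi)$ for some $D$ and some $\Phi\in\Gamma^\infty_D$.

(ii) $N=R(V_\Phi)$ for some $\Phi\in\Gamma^\infty_{E\oplus F}$ such that $V_\Phi$ is a partial isometry.

(iii) $B^*B=I_F$.

(iv) The powers of $(X|N)^*$ tend strongly to zero.

\noindent Dually, $N$ is the kernel of a partial isometry $W_\Psi$ if and only if $AA^*=I_E$.
\end{theorem}

Thus \cite[Question 2.6]{GL} has a negative answer, even for non-splitting subspaces (Example \ref{ex}). The following theorem answers \cite[Question 2.5]{GL}. For partially isometric Toeplitz operators with operator-valued symbols see \cite{Sa,BM}, and for scalar Hankel operators see \cite{Pe}.

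\begin{theorem}\label{piso}
Let $\Phi=\left[\begin{smallmatrix}a\\ c\end{smallmatrix}\right]\in\Gamma^\infty_D$. Then $V_\Phi$ is a partial isometry if and only if there is $b\in H^\infty_{B(F,D)}$ such that $c-b^*\in H^\infty$ and both $b^*b$ and $a^*a+bb^*$ are constant projections.
\end{theorem}

The paper is arranged as follows. Section 2 sets up admissible pairs. Section 3 contains the proofs of Theorems \ref{main}, \ref{ranks} and \ref{column}, and Section 4 those of Theorems \ref{exact} and \ref{piso}. In Section 5 we discuss small multiplicities and then answer the uniqueness questions \cite[Questions 4.6, 4.11 and 4.16]{GL} for finite dimensional $E$ and $F$.

\section{The correspondence between invariant subspaces of $S_E\oplus S_F^*$ and admissible pairs}

Let $\LL=H^2_E\oplus L^2_F$, let $\iota:F\to E\oplus F$ be the inclusion, and define
\[
\pi:\LL\to\HH,\qquad \pi(f\oplus g)=f\oplus PJg .
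\]
This is a co-isometry with $\pi^*(f\oplus g)=f\oplus Jg$, and
\[
\ker\pi=\iota H^2_F,\qquad \pi M_z=X\pi,\qquad V_\Phi h=\pi(\Phi h).
\]
Hence $N\mapsto\MM=\pi^{-1}(N)$ is a bijection from the invariant subspaces of $X$ onto the closed $M_z$-invariant subspaces with
\begin{equation}\label{between}
\iota H^2_F\subset\MM\subset\LL .
\end{equation}
This is a variant of \cite[Theorem 3.4]{GL}. Also $XV_\Phi=V_\Phi S_D$, so $\overline{R(V_\Phi)}$ is invariant, and
\begin{equation}\label{lift}
\pi^{-1}\big(\overline{R(V_\Phi)}\big)=\overline{\Phi H^2_D+\iota H^2_F}.
\end{equation}

Statements about kernels reduce to statements about ranges. Interchanging the two rows of $\Psi\in\Lambda^\infty_D$ gives a symbol $\Psi'$ of class $\Gamma^\infty_D$ for the operator $S_F\oplus S_E^*$. Up to the order of the rows, $W_\Psi^*$ is $V_{\Psi'}$. Therefore
\begin{equation}\label{dual}
N=\ker(W_\Psi)\iff N^\sharp=\overline{R(V_{\Psi'})}.
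\end{equation}

We need the theorem of Helson and Lowdenslager; see \cite[Lecture VI]{He} or \cite[Theorem 3.3]{GL}.

\begin{theorem}\label{HL}
Every closed $M_z$-invariant subspace $\MM$ of $L^2_H$ has the form $UH^2_G\oplus\Pi_0L^2_H$, where $U$ is isometry-valued, $\Pi_0$ is projection-valued and $\Pi_0U=0$. Here $\Pi_0L^2_H=\bigcap_{n\ge0}z^n\MM$ and $\dim G=\dim(\MM\ominus z\MM)$, and $U$ is unique up to a constant unitary right factor.
\end{theorem}

For an admissible pair, $U$ is isometry-valued and $B=(A^*A+BB^*)B=BB^*B$. So $\Pi$ is projection-valued, and
\begin{equation}\label{ids}
U^*\iota=B,\qquad B\Pi=0,\qquad \iota=UB+\iota\Pi .
\end{equation}

\begin{lemma}\label{pairs}
The closed $M_z$-invariant subspaces satisfying (\ref{between}) are exactly the subspaces
\[
\MM(A,B)=UH^2_G\oplus\iota\Pi L^2_F
\]
with $(A,B)$ admissible. Two pairs give the same subspace if and only if they are equivalent.
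\end{lemma}

\begin{proof}
By (\ref{ids}) the sum is orthogonal and contains $\iota H^2_F$. It is clearly invariant and contained in $\LL$.

Conversely, let $\MM$ satisfy (\ref{between}) and write it as in Theorem \ref{HL}. Since $\bigcap z^n\LL=\iota L^2_F$, we have $\Pi_0=\iota\Pi\iota^*$ for a projection-valued $\Pi\in L^\infty_{B(F)}$. Define $A$ and $B$ by $U=\left[\begin{smallmatrix}A\\ B^*\end{smallmatrix}\right]$. Then $A^*A+BB^*=I_G$, and $A\in H^\infty$ because $UH^2_G\subset\LL$.

For $f\in H^2_F$ write $\iota f=Uh+\iota\Pi k$ with $h\in H^2_G$ and $k\in L^2_F$. Multiplying by $U^*$ and by $\Pi_0$ gives $h=Bf$ and $\Pi k=\Pi f$. Hence $B\in H^\infty$ and $\iota=UB+\iota\Pi$. The two rows of this identity are $AB=0$ and $\Pi=I-B^*B$. The last assertion follows from the uniqueness in Theorem \ref{HL}.
\end{proof}

We set $N(A,B)=\pi\MM(A,B)$.

\begin{proposition}\label{proj}
The orthogonal projection onto $N=N(A,B)$ is
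\begin{equation}\label{PN}
P_N=\begin{bmatrix}T_AT_A^*&T_AH_{B^*}^*\\ H_{B^*}T_A^*&I-T_{\widetilde B}T_{\widetilde B}^*\end{bmatrix}.
\end{equation}
The pair $(\widetilde B,\widetilde A)$ is admissible for $S_F\oplus S_E^*$, and $N^\sharp=N(\widetilde B,\widetilde A)$.
\end{proposition}

\begin{proof}
Since $\MM(A,B)=\pi^*N\oplus\ker\pi$, we have
\begin{equation}\label{PN2}
P_N=\pi P_{\MM(A,B)}\pi^*=V_UV_U^*+(0\oplus PJM_\Pi J).
\end{equation}
This gives three of the entries. The lower right entry is
\[
PJ(M_B^*PM_B+I-M_B^*M_B)J=I-PJM_B^*QM_BJ=I-T_{\widetilde B}T_{\widetilde B}^*.
\]

Admissibility of $(\widetilde B,\widetilde A)$ is immediate. Apply (\ref{PN}) to this pair and interchange the two summands. The resulting projection on $\HH$ has diagonal entries $I-T_AT_A^*$ and $T_{\widetilde B}T_{\widetilde B}^*$. Its upper right entry is
\[
H_{\widetilde A^*}T_{\widetilde B}^*=PM_AQM_BJ .
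\]
The upper right entry of $P_N$ is $PM_APM_BJ$, and the sum of these two entries is $PM_{AB}J=0$. So the two projections add up to $I$.
\end{proof}

\section{Invariant subspaces of $S_E\oplus S_F^*$ from a single $V_\Phi$ or $W_\Psi$}

Modulo $H^2_F$, a doubly invariant subspace needs only one generator, whatever its multiplicity. The category argument below is the usual one for supercyclic vectors (compare \cite{HW,Sal}). We run it in the supremum norm in order to normalize the generator.

\begin{lemma}\label{baire}
Let $\Pi\in L^\infty_{B(F)}$ be projection-valued. There is $v\in L^\infty_F$ with $\Pi v=v$ and
\begin{equation}\label{gen}
\Pi L^2_F\subset\overline{vH^2+H^2_F}.
\end{equation}
If $\Pi(z)\ne0$ a.e., we can also arrange that $\|v(z)\|=1$ a.e.
\end{lemma}

\begin{proof}
Let $\mathcal Z=\{v\in L^\infty_F:\Pi v=v\}$, a Banach space in the supremum norm. Choose a sequence $(y_j)$ in $\mathcal Z$ that is $L^2$-dense in $\Pi L^2_F$. For $j,k\ge1$ the set
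\[
\mathcal O_{jk}=\{v\in\mathcal Z:\ \|Q(\lambda z^nv-y_j)\|_2<1/k\ \text{ for some }n\ge0,\ \lambda\in\mathbb C\}
\]
is open. It is also dense. Indeed, for $v\in\mathcal Z$ and $\varepsilon>0$, the function $v_n=v+\varepsilon\overline z^ny_j$ is at distance $\varepsilon\|y_j\|_\infty$ from $v$, and
\[
\|Q(\varepsilon^{-1}z^nv_n-y_j)\|_2=\varepsilon^{-1}\|Q(z^nv)\|_2\to0\qquad(n\to\infty).
\]
By Baire's theorem $\bigcap_{j,k}\mathcal O_{jk}$ is dense in $\mathcal Z$. Each of its elements satisfies (\ref{gen}), since $\|Qx\|_2$ is the distance from $x$ to $H^2_F$.

Suppose that $\Pi(z)\neq0$ a.e., and let $(e_j)$ be an orthonormal basis of $F$. Normalizing the first nonzero vector $\Pi(z)e_j$ at each $z$ gives $v_0\in\mathcal Z$ with $\|v_0(z)\|=1$. Choose $v\in\bigcap\mathcal O_{jk}$ with $\|v-v_0\|_\infty<1/2$. The scalar outer function $u$ with $|u(z)|=\|v(z)\|$ is invertible in $H^\infty$. So $(v/u)H^2=vH^2$, and $v/u$ has all the required properties.
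\end{proof}

\begin{lemma}\label{dich}
If $(A,B)$ is admissible and $\dim F<\infty$, then either $\Pi=0$ or $\Pi(z)\neq0$ a.e.
\end{lemma}

\begin{proof}
Let $n=\dim F\geq 1$, and write $B$ as a matrix with $n$ columns and at most countably many rows. Then $\Pi(z)=0$ exactly when $B(z)$ is injective, that is, when some $n\times n$ minor is nonzero at $z$. Each minor lies in $H^\infty$, so it is either zero or nonzero a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{column}]
(i) Applying $\pi$ to $\MM(A,B)$ gives
\[
N=R(V_U)+(\{0\}\oplus PJ\Pi L^2_F).
\]
Since $N$ is closed, we may replace $PJ\Pi L^2_F$ by its closure $K$. Now
\[
H^2_F\ominus K=\{h\in H^2_F:\Pi(\overline z)h(z)=0\}
\]
is shift invariant, so $K=K_\Theta$ with $\Theta$ zero or left inner.

For right extremality we argue as in \cite[Lemma 4.7]{GL}. Let $\Theta=\Theta_1\Delta$, with $\Theta_1$ left inner and $\Delta$ inner and unitary-valued. Then $\Pi(\overline z)\Theta_1(z)=0$, so $\Theta_1H^2\subset\Theta_1\Delta H^2$. Hence $\Delta$ is constant.

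(ii) Take $v$ from Lemma \ref{baire} and let $\Phi=[\,U\ \ \iota v\,]$. The closure of $UH^2_G+\iota vH^2+\iota H^2_F$ is $\MM(A,B)$, so $N=\overline{R(V_\Phi)}$ by (\ref{lift}). If $\Pi=0$, then $N=\pi UH^2_G=R(V_U)$. If $\Pi\ne0$ and $\dim F<\infty$, Lemmas \ref{baire} and \ref{dich} allow $\|v(z)\|=1$. Since $U^*\iota v=B\Pi v=0$, the symbol $\Phi$ is then isometry-valued.
\end{proof}

The next lemma turns a symbol into an isometry-valued one. We use the Wiener--Masani theorem \cite{WM}: a bounded positive semidefinite matrix function $w$ with $\log\det w\in L^1$ equals $O^*O$ for a square outer function $O\in H^\infty$.

\begin{lemma}\label{normal}
Let $\Phi\in\Gamma^\infty_D$. Suppose that either (a) $\Phi^*\Phi\ge I$, or (b) $\dim D<\infty$ and $\log\det\Phi^*\Phi\in L^1$. Then $\overline{R(V_\Phi)}=\overline{R(V_{\Phi'})}$ for an isometry-valued $\Phi'\in\Gamma^\infty_D$.
\end{lemma}

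\begin{proof}
It suffices to find an isometry-valued $\Phi'$ on $D$ with $\Phi'H^2_D=\overline{\Phi H^2_D}$. This space lies in $\LL$, so the first row of $\Phi'$ is then analytic, and (\ref{lift}) applies.

In case (a), $M_\Phi$ maps $H^2_D$ isomorphically onto a closed subspace $\MM_0$ and commutes with $M_z$. Hence $\bigcap z^n\MM_0=\{0\}$ and $\dim(\MM_0\ominus z\MM_0)=\dim D$. Theorem \ref{HL} supplies $\Phi'$.

In case (b), write $\Phi^*\Phi=O^*O$ with $O$ outer. Then $\Phi'=\Phi O^{-1}$ is isometry-valued, and $\overline{\Phi H^2_D}=\Phi'\overline{OH^2_D}=\Phi'H^2_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranks}]
By (\ref{dual}) it is enough to prove (i) and the inequality $\mu\le\rho+n$, where $\mu=\mu(N)$, $\rho=\rho(N)$ and $n=\dim F$.

Write $\overline{P_EN}=\Theta H^2_{E_1}$ with $\Theta$ left inner and $\dim E_1=\rho$. Whenever $N=\overline{R(V_\Phi)}$ with $\Phi=\left[\begin{smallmatrix}a\\ c\end{smallmatrix}\right]\in\Gamma^\infty_D$, the space $aH^2_D$ is dense in $\Theta H^2_{E_1}$. Hence
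\begin{equation}\label{aone}
a=\Theta a_1,\qquad a_1\in H^\infty_{B(D,E_1)}\text{ outer}.
\end{equation}
In particular $a_1(0)$ has dense range, and so $\dim D\ge\rho$.

\emph{Necessity.} The images under $V_\Phi$ of an orthonormal basis of $D$ generate $N$, so $\mu\le d$. If $\Phi$ is isometry-valued, so is $\left[\begin{smallmatrix}a_1\\ c\end{smallmatrix}\right]:D\to E_1\oplus F$. Thus $d\le\rho+n$.

\emph{The interval is not empty.} This is trivial for $n=\infty$. For $n<\infty$, Theorem \ref{column}(ii) gives an isometry-valued symbol for $N$. Its rank lies in the interval, by necessity.

\emph{Sufficiency.} Let $\mu\le d\le\rho+n$, and let $(e_j)$ be an orthonormal basis of $D$. Choose vectors $x_j$, one for each $e_j$ and possibly zero, that generate $N$. Put $\xi_j=\pi^*x_j$, and let $u_j\in H^2$ be outer with $|u_j(z)|=1+\|\xi_j(z)\|$. Then $\eta_j=\xi_j/u_j$ belongs to $\LL$ and is bounded by $1$. The polynomial multiples of $u_j$ are dense in $H^2$, so $\overline{\eta_jH^2}$ is the closed span of $\{z^k\xi_j:k\ge0\}$. Therefore $\Phi e_j=2^{-j}\eta_j$ defines a symbol $\Phi=\left[\begin{smallmatrix}a\\ c\end{smallmatrix}\right]\in\Gamma^\infty_D$ with $\overline{R(V_\Phi)}=N$.

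For a constant $W\in B(D,F)$ and $t\in\mathbb C$, the symbol $\Phi_t=\Phi+t\iota W$ satisfies $V_{\Phi_t}=V_\Phi$. There are three cases.

\textbf{Case 1} $d\le n$. Let $W$ be an isometry and $t=1+\|\Phi\|_\infty$. Then $\Phi_t^*\Phi_t\ge I$, and Lemma \ref{normal}(a) applies.

\textbf{Case 2} $n<d<\infty$. Since $d-n\le\rho$, there is a subspace $E_2\subset E_1$ of dimension $d-n$. With $a_1$ as in (\ref{aone}), put $a_2=P_{E_2}a_1$. Then $a_2(0)$ maps $D$ onto $E_2$, so we can choose $W$ such that
\[
q(z)=\det\begin{bmatrix}a_2(z)\\ W\end{bmatrix}
\]
is nonzero at $0$. As $q\in H^\infty$, it follows that $\log|q|\in L^1$. The function
\[
p(z,t)=\det\begin{bmatrix}a_2(z)\\ c(z)+tW\end{bmatrix}
\]
is a polynomial in $t$ of degree at most $n$, and its coefficient of $t^n$ is $q(z)$. Jensen's inequality for the polynomial $t^np(z,1/t)$ gives
\[
\int_\TT\log|p(z,t)|\,dm(t)\ge\log|q(z)|,
\]
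where $m$ is normalized Lebesgue measure. Since $p$ is bounded on $\TT\times\TT$, Fubini's theorem yields $t\in\TT$ with $\log|p(\cdot,t)|\in L^1$. Now $a^*a\ge a_2^*a_2$, so $\det\Phi_t^*\Phi_t\ge|p(\cdot,t)|^2$. Hence Lemma \ref{normal}(b) applies.

\textbf{Case 3} $n<d=\infty$. Then $\rho=\infty$. By the remark after (\ref{aone}), the isometry-valued symbol given by Theorem \ref{column}(ii) has an infinite dimensional domain, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section 2 that (iii) implies (i), and by (\ref{dual}) so does (ii). If $N$ is invariant, apply Theorem \ref{ranks} with $d=\rho(N)+\dim F$ in part (i) and $d=\rho(N^\sharp)+\dim E$ in part (ii). Both numbers are at most $\dim(E\oplus F)$. Adding zero columns gives (iii) and (ii).
\end{proof}

\begin{remark}
{\rm The domain $E\oplus F$ cannot be made smaller in general. If $N=H^2_E\oplus F$, where $F$ stands for the constant functions, then $XN=zH^2_E\oplus\{0\}$. So $\mu(N)=\dim E+\dim F$. Theorem \ref{ranks} also shows that, for finite dimensional $E$ and $F$, the symbol $\Phi$ can be taken unitary-valued exactly when $\rho(N)=\dim E$.}
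\end{remark}

\section{Closed ranges and partial isometries $V_\Phi$}

The equivalence of (ii) and (iv) in Theorem \ref{exact} reflects the classical model for contractions of class $C_{\cdot0}$ \cite{NFBK}. Here is a direct argument.

\medskip
\begin{proof}[Proof of Theorem \ref{exact}]
Put $T=X|N$.

(iii)$\Rightarrow$(ii). Here $\Pi=0$, so $P_N=V_UV_U^*$ by (\ref{PN2}). Since $U$ is isometry-valued, $\dim G\le\dim(E\oplus F)$, and we may add zero columns.

(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iv). Regard $V=V_\Phi$ as an operator onto $N$. Then $V^*$ is bounded below, and $V^*T^{*n}=S_D^{*n}V^*\to0$ strongly.

(iv)$\Rightarrow$(iii). Let $k\in\iota\Pi L^2_F$ and $x\in N$. Then $\pi(\overline z^nk)\in N$ for all $n$, and
\[
|\langle\pi k,x\rangle|=|\langle\pi(\overline z^nk),T^{*n}x\rangle|\le\|k\|\,\|T^{*n}x\|\to0 .
\]
So $\pi k=0$, which shows that $\Pi L^2_F\subset H^2_F$. A subspace of $H^2_F$ invariant under multiplication by $\overline z$ is zero. Hence $\Pi=0$.

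The dual statement follows from (\ref{dual}) and the equality $N^\sharp=N(\widetilde B,\widetilde A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{piso}]
Suppose that $b$ exists, and let $p$ be the constant projection $a^*a+bb^*$. Then $H_c=H_{b^*}$ and
\[
V_\Phi^*V_\Phi=T_{a^*a}+T_{bb^*}-T_bT_b^*=T_p-T_bT_b^*.
\]
Since $T_b^*T_b=T_{b^*b}$ is a projection, so is $T_bT_b^*$. A nonnegative difference of two projections is a projection. Hence $V_\Phi$ is a partial isometry.

Conversely, let $V=V_\Phi$ be a partial isometry, and write $R(V)=N(A,B)$. By Theorem \ref{exact} and (\ref{PN2}), we have $B^*B=I$ and $VV^*=V_UV_U^*$. Also $V^*X^*=S_D^*V^*$, and likewise for $V_U$. So for $x\in\HH$,
\[
\|(V^*x)(0)\|^2=\|V^*x\|^2-\|V^*X^*x\|^2=\|(V_U^*x)(0)\|^2 .
\]
Let $G_0$ be the closure of $\{(V_U^*x)(0):x\in\HH\}$. The last identity gives a partial isometry $\omega:D\to G$, with final space $G_0$, such that $(V^*x)(0)=\omega^*(V_U^*x)(0)$. Replacing $x$ by $X^{*n}x$ gives the same relation for all Taylor coefficients. Thus $V=V_{U\omega}$, that is,
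\[
a=A\omega,\qquad c-B^*\omega\in H^\infty .
\]
Put $b=\omega^*B$. Then $a^*a+bb^*=\omega^*\omega$ is a constant projection.

It remains to consider $b^*b$. If $g\in G\ominus G_0$, the constant function $g$ is orthogonal to $R(V_U^*)$, so $V_Ug=0$. This means that $Ag=0$ and $B^*g\in H^2_F$. The function $B^*g$ is also co-analytic, hence constant. Its norm is $\|Ug\|=\|g\|$. So $\gamma=B^*(I-\omega\omega^*)$ is a constant partial isometry, and
\[
b^*b=B^*\omega\omega^*B=I-\gamma\gamma^*
\]
is a constant projection.
\end{proof}

\section{Applications}

We first remove the assumption $\dim E<\infty$ from \cite[Theorem 1.5]{GL}.

\begin{corollary}
Let $\dim F=1$ and let $E$ be arbitrary. An invariant subspace of $X$ either has the form $M\oplus H^2_F$ or is the range of a partial isometry $V_\Phi$.
\end{corollary}

\begin{proof}
By Lemma \ref{dich}, $\Pi=1$ or $\Pi=0$. In the first case $N\supset\{0\}\oplus H^2_F$. In the second, Theorem \ref{exact} applies.
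\end{proof}

There is no such result for $\dim F=2$. If $N$ is splitting in the sense of \cite[Definition 1.3]{GL}, then some projection other than $0$ and $I$ commutes with both $X$ and $P_N$.

\begin{example}\label{ex}
{\rm Let $E=\mathbb C$, $F=G=\mathbb C^2$ and
\[
A=\frac1{\sqrt2}\begin{bmatrix}1&z\end{bmatrix},\qquad
B=\frac12\begin{bmatrix}-z&-z^2\\ 1&z\end{bmatrix}.
\]
This pair is admissible, and $\Pi=\frac12\left[\begin{smallmatrix}1&-z\\ -\overline z&1\end{smallmatrix}\right]\neq0$. By Theorem \ref{exact}, $N=N(A,B)$ is not the range of any $V_\Phi$. We check that it is non-splitting.

Let $R$ be a projection, other than $0$ and $I$, commuting with $X$ and $P_N$. It commutes with $P_E$, the strong limit of $X^{*n}X^n$. So $R$ is a direct sum of two projections that reduce shifts, and hence $R=e\oplus q$ with constant projections $e$ on $E$ and $q$ on $F$. Then $e\oplus q$ leaves invariant $\MM(A,B)$ and also $\bigcap z^n\MM(A,B)=\iota\Pi L^2_F$. Thus $q$ commutes with almost every $\Pi(z)$, which forces $q=0$ or $q=I$.

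Therefore $R$ is $P_E$ or $I-P_E$, and the entry $T_AH_{B^*}^*$ in (\ref{PN}) must vanish. But on the first basis vector $e_1$ of $F$ this entry takes the value $A\,P[\overline zBe_1]=-2^{-3/2}$, a contradiction.}
\end{example}

We turn to uniqueness. In every dimension the pair $(A,B)$ is unique up to equivalence. Arbitrary symbols are far from unique, and we now compare two of them. In the rest of the paper $E$, $F$ and the domains of the symbols are finite dimensional, and symbols are written as matrices.

Let $\NN$ be the field of quotients of $H^\infty$ functions. For $\Phi=\left[\begin{smallmatrix}a\\ c\end{smallmatrix}\right]\in\Gamma^\infty_D$, let $\YY(\Phi)$ be the set of rows $y$ over $H^\infty$, of length $\dim F$, such that
\[
yc\xi\in\NN\quad\text{for every column $\xi$ over $H^\infty$ with }a\xi=0 .
\]
For $E=\{0\}$ this records the dependence of the rows of $c$ modulo the Nevanlinna class, a notion studied by Kang \cite{Ka}. The set $\YY(\Phi)$ determines $\Pi$.

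\begin{lemma}\label{Y}
Let $\overline{R(V_\Phi)}=N(A,B)$, and let $\Delta$ be a matrix function with $\dim F$ rows. Then $\Pi\Delta=\Delta$ if and only if $y\Delta=0$ for every $y\in\YY(\Phi)$.
\end{lemma}

\begin{proof}
Put $\MM=\MM(A,B)$. Since $\Phi H^2_D\subset\MM$, the function $U^*\Phi=A^*a+Bc$ is analytic. If $a\xi=0$, then $Bc\xi=U^*\Phi\xi\in H^\infty$. So the rows of $B$ belong to $\YY(\Phi)$, which proves the ``if'' part.

For the other part we show that $y\Pi=0$ for each $y\in\YY(\Phi)$. Let $r$ be the rank of $a$ over $\NN$. After reordering the bases, the leading $r\times r$ block $a_0$ of $a$ has determinant $\alpha\neq0$. Let $c_0$ consist of the first $r$ columns of $c$, and define bounded rows
\[
x=\begin{bmatrix}-yc_0\operatorname{adj}(a_0)&0\end{bmatrix},\qquad w=xa+\alpha yc .
\]
(If $r=0$, take $\alpha=1$ and $x=0$.) The first $r$ entries of $w$ vanish.

For $j>r$, Cramer's rule gives a column $\xi_j$ over $H^\infty$ with $a\xi_j=0$, whose $j$th entry is $\alpha$ and whose other entries beyond the $r$th are zero. Then $\alpha w_j=w\xi_j=\alpha yc\xi_j$, so $w_j\in\NN$. Hence there is a nonzero $\beta\in H^\infty$ with $\beta w\in H^\infty$.

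The bounded row $\ell=\beta[\,x\ \ \alpha y\,]$ satisfies $\ell\Phi=\beta w\in H^\infty$ and $\ell\iota=\beta\alpha y\in H^\infty$. By (\ref{lift}), $\ell\MM\subset H^2$. So $\ell\iota\Pi L^2_F$ is a subspace of $H^2$ invariant under multiplication by $\overline z$, and it is therefore zero. This gives $y\Pi=0$.
\end{proof}

The use of minors in the next proof is in the spirit of Nordgren's quasi-equivalence of matrices over $H^\infty$ \cite{No}.

\begin{theorem}\label{unique}
Let $E,F,D_1,D_2$ be finite dimensional, and let $\Phi_i=\left[\begin{smallmatrix}a_i\\ c_i\end{smallmatrix}\right]\in\Gamma^\infty_{D_i}$. Then $R(V_{\Phi_1})\subset\overline{R(V_{\Phi_2})}$ if and only if there are nonzero $\delta_1,\dots,\delta_k\in H^\infty$ with no nonconstant common inner divisor, and matrices $\Omega_j,L_j$ over $H^\infty$, such that for each $j$
\begin{equation}\label{rel}
\delta_ja_1=a_2\Omega_j,\qquad y(\delta_jc_1-c_2\Omega_j-L_j)=0\quad\text{for all }y\in\YY(\Phi_2).
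\end{equation}
Thus $\Phi_1$ and $\Phi_2$ give the same invariant subspace exactly when this condition holds in both directions.
\end{theorem}

\begin{proof}
Write $\overline{R(V_{\Phi_2})}=N(A,B)$ and $\MM=\MM(A,B)$. The inclusion in question means that $\Phi_1H^2_{D_1}\subset\MM$. By Lemma \ref{Y}, (\ref{rel}) says that
\[
Y_j=\delta_j\Phi_1-\Phi_2\Omega_j-\iota L_j
\]
maps $H^2_{D_1}$ into $\iota\Pi L^2_F$.

If this holds, then $\Phi_1\delta_jH^2_{D_1}\subset\MM$ for each $j$. By Beurling's theorem the spaces $\delta_jH^2_{D_1}$ span a dense subspace of $H^2_{D_1}$. Hence $\Phi_1H^2_{D_1}\subset\MM$.

Conversely, assume this inclusion. If $G=\{0\}$, take $\delta_1=1$, $\Omega_1=0$ and $L_1=0$. Otherwise let $g=\dim G$. Since $U^*\MM=H^2_G$, the matrix $U^*\Phi_1$ is analytic, and by (\ref{lift}) the matrix $O=U^*[\,\Phi_2\ \ \iota\,]$ is outer. Let $\delta_1,\dots,\delta_k$ be the nonzero $g\times g$ minors of $O$.

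We check that there is at least one such minor and that they have no nonconstant common inner divisor. Choose polynomial matrices $C_\nu$ such that $OC_\nu\to I_G$ entrywise in $H^2$, and put $f_\nu=\det(OC_\nu)$. Then $f_\nu(0)\to1$. By the Cauchy--Binet formula, $f_\nu$ is a combination of the minors with coefficients in $H^\infty$. So not all the minors vanish. If an inner function $\theta$ divides all of them, the inequalities of Jensen and Hadamard give
\[
\log|f_\nu(0)|\le\log|\theta(0)|+\int_\TT\log|f_\nu|\,dm\le\log|\theta(0)|+\sum_{i=1}^g\log\|OC_\nu e_i\|_2 .
\]
Letting $\nu\to\infty$ we get $|\theta(0)|\ge1$, so $\theta$ is constant.

Cramer's rule gives matrices $Z_j$ over $H^\infty$ with $OZ_j=\delta_jI_G$. Define
\[
\begin{bmatrix}\Omega_j\\ L_j\end{bmatrix}=Z_jU^*\Phi_1 .
\]
Then $Y_jH^2_{D_1}\subset\MM$ and $U^*Y_j=0$. Hence $Y_jH^2_{D_1}\subset\iota\Pi L^2_F$, which is (\ref{rel}).
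\end{proof}

Theorem \ref{unique} also compares two representations of the form (\ref{GLform}). By Theorem \ref{main}, $\{0\}\oplus K_\Theta=\overline{R(V_{\Phi_0})}$ for some $\Phi_0$. The closed span of $R(V_\Phi)$ and $\{0\}\oplus K_\Theta$ is then the closure of the range of the operator with symbol $[\,\Phi\ \ \Phi_0\,]$. Representations by kernels reduce to this case through (\ref{dual}).

Theorems \ref{main}, \ref{ranks}, \ref{column}, \ref{exact} and \ref{piso} hold in all dimensions, but the proof of Theorem \ref{unique} depends on determinants. We leave the following question open.

\begin{question}
Is there an analogue of Theorem \ref{unique} when $E$ or $F$ is infinite dimensional?
\end{question}

\end{document}
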